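\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How much symmetry is needed to break ergodicity?\\
A rigorous study of balanced spiking networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reciprocal connections are more frequent in the cortex than in a random graph.
Simulations of balanced networks of inhibitory integrate-and-fire neurons suggest that a nearly
symmetric connectivity makes the firing rates depend on the initial condition. It has remained
open whether this dependence is permanent, and how much symmetry it needs. We prove that any
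positive level of symmetry breaks ergodicity once the coupling exceeds a constant, which depends
neither on the network size nor on the synaptic time constant. A typical network then has
exponentially many sparse activity patterns, each of which confines an open set of trajectories
forever. The confinement is robust to noise. We determine the exponential growth rate of the
number of patterns, to leading order at strong coupling, by matching upper and lower bounds.
Without symmetry no such pattern exists. The proofs treat the spiking dynamics itself, with no
rate or mean-field approximation.
\end{abstract}
\maketitle

\section{Introduction}

The spike counts of cortical neurons stay correlated for much longer than a membrane time
constant \cite{murray}. The theory of balanced networks \cite{vvs} explains why cortical firing is
irregular, but it does not by itself produce such long times. One candidate for the missing
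ingredient is the excess of reciprocal connections found in local circuits
\cite{song,campagnola}. Reciprocity is known to slow down both rate networks \cite{marti} and
spiking networks \cite{rao}.

Tixidre, Mongillo and Torcini \cite{tmt} reported a stronger effect. They simulated inhibitory
leaky integrate-and-fire (LIF) neurons with a level of symmetry $q\in[0,1]$ and a coupling $g$.
At $g=5$, different initial conditions gave different firing rates over $10^4$\,s when $q\ge0.9$,
or when $q\ge0.8$ if the synapses were slow. They concluded that ergodicity is broken, and that
this needs a high level of symmetry. Simulations cannot separate a permanent effect from a long
transient, and an analytical theory was left as an open problem.

Three lines of theoretical work bear on this problem. The first is the mean-field theory of
balanced rate networks. With it, Berlemont and Mongillo \cite{bm} predicted a glassy,
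non-ergodic phase at positive symmetry and large gain. This is the closest precedent for our
conclusion. However, the theory is not rigorous and it does not include spikes.

The second line counts the fixed points of partially symmetric random systems. The mean number of
stable equilibria is known for Gaussian force fields \cite{bfk}. Kac--Rice and replica
calculations have addressed their typical number \cite{llr}, as well as Lotka--Volterra systems
\cite{ros} and rate networks \cite{ttk}. However, a count of fixed points does not measure their
basins, and an active spiking network has no fixed points.

The third line proves confinement. In spin glasses, there are configurations in which almost all
local fields are bounded away from zero \cite{dgz,mss}, and they force exponentially slow mixing
\cite{sellke}. Free-energy wells play a similar role in the search for exceptional submatrices
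\cite{gjs}. For certain symmetric spiking networks, the rates provably converge to the solution
of a convex program \cite{bdm,ccl}. However, these arguments rely on an energy function, which is
not available when $q<1$.

Here we prove ergodicity breaking in the model of Ref.~\cite{tmt}, for every $q>0$ and every
synaptic time constant, when $g$ is large enough. We also count the states responsible for it.
To our knowledge, this is the first such proof for a balanced spiking network with random,
partially symmetric connectivity.

\section{Results}
\label{sec:results}

The network has $N$ inhibitory LIF neurons, with $K$ inputs each on average. The synaptic
efficacy is $J=g/\sqrt K$, the external drive is $h\sqrt K$, and the synaptic time constant is
$\tau_s\ge0$. Time is measured in membrane time constants (see Sec.~\ref{sec:model}). We let
$N,K\to\infty$ at fixed $g$ and $h$, with $p=K/N\le1/2$ converging. The limit of $p$ may be
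zero, and $K$ may grow arbitrarily slowly. The correlation coefficient of two reciprocal
connections is
\begin{equation}
\rho=\frac{q\,(1-2p+pq)}{1-p},\qquad q^2\le\rho\le q .
\end{equation}
We also write $\rho$ for its limit.

We look for states in which a set $S$ of $s$ neurons emits almost all the spikes. Their
sparseness is described by a parameter $\lambda>0$. For large $g$, let $\phi<1/e$ solve
\begin{equation}\label{eq:phi}
2(1-p)\,g^2\,\phi\ln(1/\phi)=\lambda^2,
\qquad\text{and put}\qquad s=\lfloor\phi N\rfloor,\quad L=\ln(1/\phi).
\end{equation}
As $g\to\infty$, we have $L\sim2\ln g$ and $\phi\sim\lambda^2/[4(1-p)g^2\ln g]$. There are
roughly $e^{sL}$ sets of size $s$, where $sL\simeq\lambda^2N/[2(1-p)g^2]$. The balance condition
sets the population rate to $h/g$, so the neurons of $S$ should fire at the rate $R=hN/(gs)$.

We first give a heuristic account of the mechanism. Let $A$ be the adjacency matrix, and define
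\begin{equation}
G_{ij}=J(p-A_{ij})\quad(i\ne j),\qquad G_{ii}=0,\qquad W(S)=\sum_{i,j\in S}G_{ij}.
\end{equation}
Thus $W(S)$ measures the deficit of connections inside $S$. Let $\one_S$ be the indicator vector
of $S$. When $S$ is active, the net input to neuron $i$ is about $R\,[u+(G\one_S)_i]$, where $u$
is common to all neurons. Outside $S$, the term $(G\one_S)_i$ is nearly Gaussian with variance
$\lambda^2/(2L)$, so it exceeds $\lambda$ for roughly $s$ neurons. These neurons stay silent only
if $u\lesssim-\lambda$. A neuron of $S$ needs a net input close to $R$ to fire at a high rate
$R$. The set must therefore satisfy $W(S)\gtrsim(1+\lambda)s$.

Reciprocity multiplies the variance of $W(S)$ by $1+\rho$, while it leaves the inputs outside $S$
unchanged. The expected number of sets with a sufficient deficit is then about $e^{\Sigma sL}$,
where
\begin{equation}\label{eq:Sigma}
\Sigma=1-\frac{(1+1/\lambda)^2}{1+\rho}.
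\end{equation}
This argument ignores the timing of the spikes, and it does not distinguish typical networks from
rare ones. Our main result is that its conclusion is correct.

Let $x_i(t)$ be the spike train of neuron $i$ filtered by the membrane. Let $y_i(t)$ be the same
train filtered by both the membrane and the synapse. Both are measured in units of $R$ (see
Sec.~\ref{sec:obs}). We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$
norm, and $(\cdot)^+$ for the positive part. A trajectory is \emph{$\delta$-locked} on $S$ if
\begin{equation}\label{eq:lock}
\limsup_{t\to\infty}\|y(t)-\one_S\|<\delta\sqrt s,\qquad
\limsup_{t\to\infty}|(x(t)-\one_S)^+|_1<\delta s .
\end{equation}
The first condition says that the rates stay close to the pattern $R\one_S$. The second excludes
collective bursts that a slow synapse would hide.

\begin{theorem}\label{thm:main}
Fix $q\in[0,1]$ and $h,\lambda,\gamma>0$. For every sufficiently small $\delta>0$ and every
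$B\ge1$, there is a constant $g_0$ with the following property. For each fixed $g\ge g_0$, with
probability tending to one as $N\to\infty$, both statements below hold simultaneously for all
$\tau_s\ge0$.

(a) If $\Sigma>0$, there is a family of at least $e^{(\Sigma-\gamma)sL}$ sets of size $s$. To each
set $S$ in the family correspond voltages $v^S\le0$ and synaptic currents $E^S$. Every trajectory
with
\begin{equation}\label{eq:box}
|v_i(0)-v_i^S|\le B,\qquad |E_i(0)-E_i^S|\le B\qquad\text{for all }i
\end{equation}
is $\delta$-locked on $S$. The family and the vectors $v^S,E^S$ do not depend on $\tau_s$. The
condition on $E(0)$ is void if $\tau_s=0$.

(b) The number of sets of size $s$ on which some trajectory is $\delta$-locked is at most
$e^{(\Sigma+\gamma)sL}$.
\end{theorem}

For $q>0$, the exponent $\Sigma$ changes sign at
\begin{equation}
\lambda_c=\frac{1}{\sqrt{1+\rho}-1}.
\end{equation}
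This is a sharp threshold on the sparseness of the locked patterns at strong coupling. They are
exponentially many if $\lambda>\lambda_c$. If $\lambda<\lambda_c$ there are none, as one sees by
taking $\gamma<|\Sigma|$ in (b). At $q=0$ the exponent is negative for every $\lambda$, so
reciprocity is necessary for these states.

We now turn to the observable used in Refs.~\cite{bm,tmt}. The ergodic distance
$D^{\alpha\beta}(T)$ is the mean squared difference between the firing rates of two replicas
$\alpha,\beta$ of the same network, measured over $[0,T]$. It tends to zero if the dynamics is
ergodic.

\begin{corollary}\label{cor:D}
For every $q>0$ and $h>0$, there are $c>0$ and $g_0$ such that the following holds for each
$g\ge g_0$, with probability tending to one, for all $\tau_s\ge0$. There are at least
$e^{cN/g^2}$ nonempty open sets of initial conditions such that replicas started in different
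sets satisfy
\begin{equation}\label{eq:Dbound}
D^{\alpha\beta}(T)\ge c\ln g\qquad\text{for all }T\ge(1+\tau_s)/c .
\end{equation}
Suppose also that $K/\ln N\to\infty$, and that the neurons receive independent white noises of a
fixed intensity, on which $c$ and $g_0$ may depend. Then, for any two given such replicas,
Eq.~\eqref{eq:Dbound} holds up to $T=e^{cK}$ with probability tending to one.
\end{corollary}

At a fixed connection probability, the lifetime in the presence of noise is thus exponential in
$N$. The states can also be selected by a simple stimulus. Let $\tau_s=0$, and let the voltages
lie anywhere between rest and threshold. One inhibitory pulse, which shifts them by $v^S$, brings
the network into the box \eqref{eq:box} and locks it on $S$.

\section{Discussion}

We have proved that the non-ergodic behavior seen in Ref.~\cite{tmt} has a permanent counterpart
at strong coupling, in arbitrarily large networks. A high level of symmetry is not needed: the
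non-ergodic region of the $(q,g)$ plane reaches down to every $q>0$. The same patterns confine
the activity for instantaneous and for slow synapses. The proof does not require stable fixed
points of a rate model.

Inhibitory LIF networks are known to have locally stable spike sequences, even without symmetry
\cite{jmt,mw}. That stability concerns the order of the spikes, and its range shrinks as the
network grows \cite{mw}. The states found here differ in the rates of a finite fraction of the
neurons, and they tolerate a perturbation of order one of every voltage.

The results have several limits. The constant $g_0$ given by the proof is very large, so we do
not locate the transition observed at $g=5$. We construct open sets of initial conditions, but we
do not show that voltages drawn uniformly between rest and threshold lead to these states. The
active neurons fire at a rate of order $g\ln g$, and we make no claim about the irregularity of
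their spike trains. Finally, Theorem~\ref{thm:main}(b) concerns only states of the form
\eqref{eq:lock} at fixed $\lambda$. It does not prove that the network with $q=0$ is ergodic.

\section{Methods}

\subsection{The model network}
\label{sec:model}

Let $n_i(t)$ be the number of spikes of neuron $i$ in $(0,t]$. The model of Ref.~\cite{tmt} is
\begin{equation}\label{eq:model}
dv_i=(-v_i+h\sqrt K-E_i)\,dt-dn_i,\qquad
\tau_s\,dE_i=-E_i\,dt+J\sum_jA_{ij}\,dn_j .
\end{equation}
Initially $v_i<1$. Neuron $i$ fires when $v_i$ reaches $1$, and the term $-dn_i$ resets it to $0$.
For $\tau_s=0$, the second equation reads $E_i\,dt=J\sum_jA_{ij}dn_j$. Neurons that reach the
threshold together are all reset before their pulses are delivered. Trajectories are
right-continuous.

There are no self-connections. The pairs $(A_{ij},A_{ji})$, $i<j$, are independent. Each entry is
a Bernoulli variable of mean $p$, and $\Pb(A_{ij}=A_{ji}=1)=qp+(1-q)^2p^2$ \cite{rao,tmt}.

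To include noise, we add $db_i+b_i\,dt$ to $dv_i$, where $b_i$ is continuous and $b_i(0)=0$. For
white noise, $b_i$ is an Ornstein--Uhlenbeck process. We call the noise \emph{admissible} on
$[0,T]$ if, for every interval $I\subset[0,T]$ of length at most one,
\begin{equation}\label{eq:adm}
\sum_i\sup_{t\in I}b_i(t)^2\le B^2N,\qquad \max_i\sup_{t\in I}b_i(t)\le h\sqrt K .
\end{equation}
Theorem~\ref{thm:main} refers to $b=0$.

Let $\sigma^2=J^2p(1-p)$ be the variance of $G_{ij}$, and let $\Gamma=Jps=h\sqrt K/R$.
Equation~\eqref{eq:phi} gives
\begin{equation}\label{eq:scales}
\sigma^2\le\frac{\lambda^2}{2sL},\qquad J\Gamma\le\frac{\lambda^2}{L},\qquad
R^2s\ge\frac{h^2NL}{\lambda^2}.
\end{equation}
As $N\to\infty$, the first bound is asymptotically an equality, $J\to0$ and $\Gamma\to\infty$.
Both $L$ and $R$ are large when $g$ is large.

Parameters are always chosen in the following order: a small margin $m$, then a small accuracy
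$\eps$ or $\delta$, then a large $g$, and finally a large $N$. The letter $C$ denotes constants
that depend only on $\lambda$ and $m$. The symbol $o(\cdot)$ refers to $N\to\infty$. We write
$z_U$ for the restriction of a vector $z$ to a set $U$, and we often use
$\sum_{j\le k}\binom Nj\le(eN/k)^k$.

\subsection{Observables}
\label{sec:obs}

\subsubsection{Filtered spike trains}

We define $x$ and $y$ by
\begin{equation}\label{eq:filters}
dx=-x\,dt+dn/R,\qquad \tau_s\dot y=x-y,\qquad x(0)=y(0)\ge0,
\end{equation}
so that $y=x$ if $\tau_s=0$. The choice of $x(0)$ does not affect Eq.~\eqref{eq:lock}. For
$\tau_s>0$, the function $r=y+\dot y$ obeys $\tau_s\,dr=-r\,dt+dn/R$ with $r(0)=x(0)$, so
$r\ge0$. Hence, for every $\tau_s$, each coordinate of $e^ty(t)$ is nondecreasing. Also, $y(t)$ is
a weighted average of the vectors $x(t')$ with $0\le t'\le t$.

As in Ref.~\cite{bdm}, we express the voltages through the filtered trains. Integrating
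Eq.~\eqref{eq:model} gives
\begin{equation}\label{eq:F}
v=R\,(F-x),\qquad F=\Gamma-JAy+\xi/R=u+Gy+Jp\,y+\xi/R,
\end{equation}
where scalars are added to every coordinate. Here $u=\Gamma(1-\bar y)$, and $\bar z=|z|_1/s$ for
$z\ge0$. The remainder is
\begin{equation}\label{eq:xi}
\xi(t)=e^{-t}[v(0)-v^*]-[E(0)-E^*]\int_0^te^{-(t-t')-t'/\tau_s}\,dt'+b(t),
\end{equation}
with $E^*=RJAx(0)$ and $v^*=h\sqrt K-E^*-Rx(0)$. The integral is at most one and tends to zero
as $t\to\infty$. That term is absent if $\tau_s=0$. The threshold rule becomes
\begin{equation}\label{eq:rule}
x_i(t)\ge F_i(t)-1/R\quad\text{for all }t,\qquad
x_i(t)=F_i(t^-)\quad\text{if $i$ fires at time }t .
\end{equation}

\subsubsection{Ergodic distance}

For two replicas, $D^{\alpha\beta}(T)=\|n^\alpha(T)-n^\beta(T)\|^2/(NT^2)$. The spike counts are
recovered from Eq.~\eqref{eq:filters}:
\begin{equation}\label{eq:count}
n(T)/R=\int_0^Ty\,dt+x(T)-x(0)+\tau_s[y(T)-y(0)].
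\end{equation}

\subsection{Fluctuations of the synaptic input}

\subsubsection{Exponential moments}

Let $X_{ij}=J(p_{ij}-A_{ij})$ and $X_{ii}=0$, where $A_{ij}$ is Bernoulli with mean $p_{ij}\le p$
and distinct pairs are independent. This covers $G$, and also a tilted version introduced below.
For a single entry,
\begin{equation}\label{eq:bern}
\Ex e^{cX_{ij}}\le e^{\sigma^2c^2/2}\quad(c\ge0),\qquad
\Ex e^{cX_{ij}}\le\exp\!\big(pJ^2c^2e^{J|c|}/2\big)\quad(c\in\mathbb R).
\end{equation}
The first bound holds because a tilt with $c\ge0$ lowers the mean of $A_{ij}$, and therefore its
variance, since $p\le1/2$. The second follows from $e^t-1-t\le t^2e^{|t|}/2$. The Cauchy--Schwarz
inequality within each pair then gives
\begin{align}
\Ex\exp\sum c_{ij}X_{ij}&\le\exp\Big(\sigma^2\sum c_{ij}^2\Big)
&&\text{if all }c_{ij}\ge0,\label{eq:M1}\\
\Ex\exp\sum c_{ij}X_{ij}&\le\exp\Big(2e^{2\beta}\sigma^2\sum c_{ij}^2\Big)
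&&\text{if all }J|c_{ij}|\le\beta.\label{eq:M2}
\end{align}

\subsubsection{A bound for all orderings of the spikes}

A neuron responds to the peaks of its input, and different neurons see their peaks at different
times. We therefore need more than a bound on a matrix norm. We call a bounded path
$z(t)\in[0,\infty)^N$ \emph{rising} if each coordinate is nondecreasing, and we put
\[
\hat z_j=\sup_tz_j(t),\qquad (X^\star z)_i=\sup_t\,[(Xz(t))_i]^+ .
\]
The map $X^\star$ is subadditive and convex in each coordinate. The next proof uses the
dyadic splitting of Rademacher and Menshov, with blocks chosen by weight as in Ref.~\cite{ck}.

\begin{lemma}\label{lem:max}
There is an absolute constant $C_0$ with the following property. Let $1\le|U|\le\tau$. With
probability at least $1-2e^{-\tau}$, every rising path supported in $U$ satisfies
$\|(X^\star z)_U\|\le C_0\sigma\sqrt\tau\,\|\hat z\|$.
\end{lemma}

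\begin{proof}
Fix $k\ge0$, and give each row and each column in $U$ a label in $\{0,\dots,2^k\}$. Consider the
form $\sum w_iX_{ij}z_j$, summed over the pairs with equal nonzero labels. Let $\Phi$ be its
maximum over vectors $w,z\ge0$ such that $\|w\|\le1$ and $z$ has norm at most one on each label
class. The squares of the coefficients sum to at most one. By Eq.~\eqref{eq:M1}, for fixed $w,z$
the form exceeds $r$ with probability at most $e^{-r^2/4\sigma^2}$.

Round a nonnegative vector of the unit ball of $\mathbb R^d$ down to multiples of $1/(4\sqrt d)$.
The error is nonnegative and has norm at most $1/4$. The resulting integers sum to at most $4d$,
so there are at most $\binom{5d}{d}\le14^d$ outcomes. Round $w$ in this way, and round $z$ class by
class. By bilinearity, $\Phi\le\Phi_{\rm grid}+\Phi/2$, where $\Phi_{\rm grid}$ is the maximum over
rounded vectors. The number of labelings and rounded pairs is at most
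$4^{(k+1)|U|}14^{2|U|}\le e^{7(k+1)\tau}$. Take $r^2=32\sigma^2(k+1)\tau$ and sum over $k$. With
probability at least $1-2e^{-\tau}$,
\begin{equation}\label{eq:Phi}
\Phi\le12\,\sigma\sqrt{(k+1)\tau}\qquad\text{for all $k$ and all labelings.}
\end{equation}

A rising path is the average, over $\omega\in(0,1)$, of the paths with coordinates
$\hat z_j\one\{z_j(t)>\omega\hat z_j\}$. Each of these switches on the coordinates of $\hat z$ in
some order. By convexity, it suffices to treat the restrictions of $\hat z$ to the initial
segments of an ordering of $U$. We may assume $\|\hat z\|=1$, and we give $j$ the weight
$\hat z_j^2$.

Every nonempty interval of the ordering has a pivot such that the parts strictly to its left and
to its right each carry at most half of the weight. Call the left part together with the pivot a
\emph{head}, and split both parts recursively. At depth $k\ge0$ there are at most $2^k$ heads.
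They are disjoint, and each has weight at most $2^{-k}$. Every initial segment is a disjoint union
of heads, with at most one from each depth. Hence $X^\star z\le\sum_kf^{(k)}$ on $U$, where
$f^{(k)}_i$ is the maximum of $[(X\hat z_P)_i]^+$ over the heads $P$ of depth $k$.

Label each column by its head of depth $k$, or by $0$ if it has none. Label each row by its
maximizing head. Taking $w$ proportional to $f^{(k)}$ gives $\|f^{(k)}\|\le2^{-k/2}\Phi$. The
lemma follows from Eq.~\eqref{eq:Phi}, with $C_0=12\sum_k2^{-k/2}\sqrt{k+1}$.
\end{proof}

The condition on the support is removed by a standard sorting argument \cite{crt}. Suppose that
$\|(X^\star z)_U\|\le M\|\hat z\|$ for all $U=S\cup V$ with $|V|\le2\ell$, and for all rising
paths supported in $U$. Then every rising path satisfies
\begin{equation}\label{eq:shell}
\|(X^\star z)_{S\cup V}\|\le M\Big(\|\hat z\|+|\hat z_{S^c}|_1/\sqrt\ell\Big)
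\qquad\text{whenever }|V|\le\ell .
\end{equation}
To see this, sort $S^c$ by decreasing $\hat z_j$ and cut it into blocks $V_1,V_2,\dots$ of size
$\ell$, the last possibly smaller. Apply the hypothesis to the restrictions of $z$ to $S\cup V_1$,
$V_2$, $V_3,\dots$, and sum, using $\|\hat z_{V_{k+1}}\|\le|\hat z_{V_k}|_1/\sqrt\ell$.

\subsection{Existence of the active sets}

Assume $\Sigma>0$, and put
\[
\kappa=1+\lambda+4m,\qquad a=\frac{\kappa^2}{(1+\rho)\lambda^2},\qquad
\ell=\lceil\eps^8s\rceil .
\]
Since $a\to1-\Sigma$ as $m\to0$, we can fix $m$ so that $a<1$ and
$1-a(1+2m/\kappa)\ge\Sigma-\gamma/2$. For a set $S$ of size $s$, let $\Gt$ be obtained from $G$ by
subtracting $\kappa/s$ from each off-diagonal entry in $S\times S$. We call $S$ \emph{good} if it
has the following four properties.
\begin{itemize}
\item[(G1)] If $U=S\cup V$ with $|V|\le2\ell$, every rising path supported in $U$ satisfies
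$\|(\Gt^\star z)_U\|\le2C_0\lambda\eps^4\|\hat z\|$.
\item[(G2)] If $V\subset S^c$, $|V|=\ell$ and $S'\subset S$, then
$\one_V^{\top}G\one_{S'}\le(\lambda+m)\ell$.
\item[(G3)] Every $y\in[0,3\Gamma]^N$ satisfies
$-\one_S^{\top}\Gt y\le\eps^3(s+\|y\|^2+|y|_1)+8\lambda^2\eps^{-3}|y_{S^c}|_1$.
\item[(G4)] $W(S)\le(\kappa+m)s$.
\end{itemize}

\begin{proposition}\label{prop:count}
For each small $\eps$ and all large $g$, there are at least $e^{(\Sigma-\gamma)sL}$ good sets, with
probability tending to one.
\end{proposition}

The proof combines a second moment with concentration, following Frieze \cite{frieze}. It then
transfers properties from a planted ensemble, as in Ref.~\cite{aco}. For symmetric Gaussian
matrices, the leading order of $\max_SW(S)$ was found in Ref.~\cite{gjs}.

\begin{proof}
\emph{The planted ensemble.} The variable $G_{12}+G_{21}$ is centered, is bounded by $2J\to0$, and
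has variance $2(1+\rho)\sigma^2$. Its log-moment generating function therefore satisfies
\[
\Lambda(t)=(1+\rho)\sigma^2t^2(1+o(1)),\qquad \Lambda'(t)=2(1+\rho)\sigma^2t\,(1+o(1)),
\]
uniformly for bounded $t$. Let $\theta$ solve $\Lambda'(\theta)=2\kappa/s$, and put
$\mathcal M=\Ex e^{\theta W(S)}$. Then
\begin{equation}\label{eq:tilt}
\theta=2aL/\kappa+o(1),\qquad \ln\mathcal M=\tbinom s2\Lambda(\theta)=asL+o(N).
\end{equation}
Let $\Pb_S$ have density $e^{\theta W(S)}/\mathcal M$. Under $\Pb_S$ the pairs remain independent,
and $\Gt$ is centered. Equations \eqref{eq:bern}--\eqref{eq:M2} and Lemma~\ref{lem:max} thus apply
to $X=\Gt$.

\emph{The planted set is good.} We claim that
\begin{equation}\label{eq:bad}
\Pb_S(S\text{ is not good})\le e^{-c_1sL},
\end{equation}
where $c_1>0$ does not depend on $g$.

For (G1), apply Lemma~\ref{lem:max} with $\tau=4\ell L$ to each $V\subset S^c$ of size $2\ell$.
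There are at most $e^{3\ell L}$ such sets, and $\sigma\sqrt\tau\le2\lambda\eps^4$. The failure
probability is at most $2e^{-\ell L}$.

The entries in (G2) are independent. By Eqs.~\eqref{eq:scales} and \eqref{eq:bern}, the failure
probability is at most $\binom N\ell2^se^{-(1+m/\lambda)^2\ell L}\le e^{-m\ell L/\lambda}$.

For (G3), take an integer vector $k\in[0,4\Gamma]^N$ and put $\vartheta=\eps^3L/(4\lambda^2)$. Then
$J\vartheta k_j\le\eps^3\le1/3$, and Eq.~\eqref{eq:M2} gives
$\Ex_S\exp(-\vartheta\one_S^\top\Gt k)\le\exp(\vartheta\eps^3\|k\|^2/2)$. The inequality
\[
-\one_S^\top\Gt k\le\eps^3(s+\|k\|^2)+8\lambda^2\eps^{-3}|k_{S^c}|_1
\]
therefore fails with probability at most
$\exp(-\vartheta\eps^3s-\vartheta\eps^3\|k\|^2/2-2L|k_{S^c}|_1)$. For large $L$, the sum over $k$
is at most $e^{-\vartheta\eps^3s}2^s(1-\phi^2)^{-N}\le e^{-\vartheta\eps^3s+2s}$. Suppose the
inequality holds for all $k$. Given $y$, round each $y_j$ at random to an adjacent integer $k_j$
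with mean $y_j$. The mean of $k_j^2$ is at most $y_j^2+y_j$, so averaging gives (G3).

By Eq.~\eqref{eq:M1}, (G4) fails with probability at most $e^{-m^2sL/(2\lambda^2)}$. This proves
Eq.~\eqref{eq:bad}.

\emph{Second moment.} Define
\[
Z=\binom Ns^{-1}\sum_{|S|=s}e^{\theta W(S)}/\mathcal M .
\]
Let $Z'$ be the same sum restricted to $W(S)\le\kappa s+N^{2/3}$. Under $\Pb_S$, the variable
$W(S)$ has mean $\kappa(s-1)$ and variance $O(N)$. Hence $\Ex Z'\to1$.

Let $|S\cap S'|=k=\omega s$, and put $\theta'=\theta/(1+\omega^2)$. Then
\[
\ln\Ex e^{\theta'[W(S)+W(S')]}
=\tbinom k2\Lambda(2\theta')+2\big[\tbinom s2-\tbinom k2\big]\Lambda(\theta')
=\frac{2asL}{1+\omega^2}+o(N).
\]
On the restricted event, replacing $\theta$ by $\theta'$ costs a factor of at most
$e^{2(\theta-\theta')\kappa s+o(N)}$. So the logarithm of the restricted mean of
$e^{\theta[W(S)+W(S')]}/\mathcal M^2$ is at most
\[
2asL\left[\frac{2\omega^2}{1+\omega^2}+\frac1{1+\omega^2}-1\right]+o(N)
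=\frac{2a\omega^2}{1+\omega^2}\,sL+o(N)\le kL+o(N),
\]
uniformly in $k$. The fraction of pairs with overlap $k$ is at most $\binom sk e^{-kL}$. Thus
$\Ex Z'^2\le2^se^{o(N)}$, and the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\Pb(Z\ge1/2)\ge e^{-s}.
\end{equation}

\emph{Concentration.} Let $f$ be a function of independent variables. Let $f_e$ be its value after
resampling the variable $e$, and put $V_+=\sum_e\Ex'[(f-f_e)^+]^2$, where $\Ex'$ averages over the
resampling. If $V_+\le w$ always, then $\operatorname{Var}f\le w$ by the Efron--Stein inequality,
and $\Pb(f>\Ex f+t)\le e^{-t^2/4w}$ \cite{blm}.

We take $f=\ln Z$, as a function of the variables $Y_e=G_{ij}+G_{ji}$ for $e=\{i,j\}$. It is
convex, with derivatives $\theta\pi_e$, where $0\le\pi_e\le1$ and $\sum_e\pi_e=\binom s2$. Hence
$(f-f_e)^+\le\theta\pi_eJ(A'_{ij}+A'_{ji})$, where primes mark the resampled entries. It follows
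that
\[
V_+\le2pJ^2\theta^2s^2\le4\sigma^2\theta^2s^2\le8sL .
\]
So $\Pb(f>\Ex f+6s\sqrt L)\le e^{-9s/8}$, and Eq.~\eqref{eq:PZ} forces
$\Ex f\ge-6s\sqrt L-\ln2$. By Chebyshev's inequality, $Z\ge e^{-7s\sqrt L}$ with probability
tending to one.

\emph{Conclusion.} By Eq.~\eqref{eq:bad} and Markov's inequality, the sets that are not good
contribute at most $e^{-c_1sL/2}$ to $Z$, with probability tending to one. For large $L$ this is
less than half of $e^{-7s\sqrt L}$. By (G4), Eq.~\eqref{eq:tilt} and $\binom Ns\ge e^{sL}$, each
good set contributes at most $\exp\{-sL[1-a(1+2m/\kappa)]+o(N)\}$. The number of good sets is
therefore at least $\exp\{sL[\Sigma-\gamma/2-8/\sqrt L]\}$.
\end{proof}

\subsection{Confinement of the dynamics}

This subsection is deterministic. We fix a good set $S$ and define
\[
\Y=\big\{y\in[0,3\Gamma]^N:\ \|y-\one_S\|\le\eps\sqrt s,\ \ |y_{S^c}|_1\le\eps^6s\big\}.
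\]
A \emph{window} is an interval $I=[t_0,t_1)$ of length at most $\eps$.

\begin{lemma}\label{lem:window}
Suppose that $y(t)\in\Y$ and that $e^ty(t)$ is rising on a window $I$. Put
$H_i=\sup_{t\in I}(\Gt y(t))_i$ and $V=\{i\notin S:H_i>\lambda+2m\}$. Then $|V|<\ell$ and
$\|H^+_{S\cup V}\|\le C\eps^4\sqrt s$.
\end{lemma}

\begin{proof}
Let $w=\min(y(t_0),\one_S)$ and $z(t)=e^{t-t_0}y(t)-w$. This path is rising, with
$\|\hat z\|\le4\eps\sqrt s$ and $|\hat z_{S^c}|_1\le2\eps^6s$. Each $i\in V$ satisfies
$\lambda+2m<(Gw)_i+(\Gt^\star z)_i$.

Suppose that $V$ has at least $\ell$ elements, and sum over $\ell$ of them. The vector $w$ is a
convex combination of indicators of subsets of $S$, so (G2) bounds the first term. The second is
bounded by the Cauchy--Schwarz inequality, (G1) and Eq.~\eqref{eq:shell}. We obtain
\[
(\lambda+2m)\ell<(\lambda+m)\ell+\sqrt\ell\cdot2C_0\lambda\eps^4\cdot6\eps\sqrt s
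\le(\lambda+m+12C_0\lambda\eps)\,\ell ,
\]
which is false for small $\eps$. Hence $|V|<\ell$. The bound on $H^+$ follows from
Eq.~\eqref{eq:shell}, applied to the path $e^{t-t_0}y(t)$.
\end{proof}

We choose $x(0)=y(0)=y_0\one_S$ with $y_0=1+(\kappa-1)/\Gamma$. Then $u(0)=u_0$, where
$u_0=1-\kappa=-\lambda-4m$. With $E^*$ and $v^*$ as in Eq.~\eqref{eq:xi}, we set
\[
E^S=E^*,\qquad v^S=\min(v^*,0).
\]

\begin{proposition}\label{prop:trap}
Assume Eq.~\eqref{eq:box}, and let the noise be admissible on $[0,T]$. For every $\tau_s\ge0$ and
all $t\in[0,T]$,
\begin{equation}\label{eq:env}
y(t)\in\Y,\qquad \|(x(t)-\one_S)^+\|\le C\eps^3\sqrt s,\qquad |x_{S^c}(t)|_1\le C\eps^7s .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the remainder.} We have $\xi_i\le2B+h\sqrt K\le2R\Gamma$. Since $Ay\ge0$,
Eqs.~\eqref{eq:F} and \eqref{eq:rule} show that $x$ and $y$ always lie in $[0,3\Gamma]^N$. Write
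\begin{equation}\label{eq:F2}
F=u+\kappa\bar y_S\one_S+\Gt y+\zeta,\qquad
\zeta_i=\xi_i/R+\big[Jp-\kappa\one_S(i)/s\big]y_i ,
\end{equation}
where $\bar y_S=|y_S|_1/s$. The bracket is $o(1)$.

The same decomposition shows that $v_i^*/R$ equals $(\Gt y(0))_i+o(1)$ on $S$, and
$(\Gt y(0))_i-\lambda-4m$ outside $S$. Lemma~\ref{lem:window}, applied to the constant path $y(0)$,
gives $\|(v^*)^+\|\le CR\eps^4\sqrt s$. By Eq.~\eqref{eq:xi},
$|\xi_i|\le(v_i^*)^++2B+|b_i|$. By Eq.~\eqref{eq:scales}, we can take $g$ so large that
$3B\sqrt N\le R\eps^4\sqrt s$ and $1/R\le\eps^4$. Then, in any window $I$ on which $y\in\Y$,
\begin{equation}\label{eq:zeta}
\|\hat\zeta\|\le C\eps^4\sqrt s,\qquad\text{where }\hat\zeta_i=\sup_{t\in I}|\zeta_i(t)| .
\end{equation}
Here we used $\|\sup_Iy\|\le2\sqrt s$, which holds because $e^ty(t)$ is rising.

\emph{Step 2: the common input cannot rise.} Suppose that $y\in\Y$ and $u\le0$ on a window. Then
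$\bar y\ge1$ and $\bar y_S\ge1-\eps^6$. Sum the first relation in Eq.~\eqref{eq:rule} over $S$, and
use (G3) and Eq.~\eqref{eq:zeta}. This gives
\begin{equation}\label{eq:barrier}
\bar x\ge u+\kappa-C_1\eps^3=1+(u-u_0)-C_1\eps^3,
\end{equation}
where $C_1$ depends only on $\lambda$ and $m$. Put $u_1=u_0+(C_1+1)\eps^3$. For small $\eps$ we
have $u_1\le-\lambda-3m$.

Let $t_*$ be the infimum of the times in $[0,T]$ at which $y\notin\Y$ or $u\ge u_1$. Put $t_*=T$ if
there is no such time. By right-continuity, $t_*>0$. Suppose that $u(t_*^-)=u_1$. Then
Eq.~\eqref{eq:barrier} gives
\[
\bar x(t_*^-)\ge1+\eps^3>1-u_1/\Gamma=\bar y(t_*^-).
\]
If $\tau_s=0$, this contradicts $x=y$. If $\tau_s>0$, it shows that $u$ is strictly decreasing just
before $t_*$, so $u$ exceeded $u_1$ earlier. This is again a contradiction. Since $u$ has no upward
jumps, we conclude that $u(t_*)<u_1$.

\emph{Step 3: an upper envelope.} Let $I\subset[0,t_*)$ be a window. On $I$,
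\[
u+\kappa\bar y_S\le u+\kappa\bar y=\kappa+(1-\kappa/\Gamma)u\le1+C\eps^3,
\qquad u\le-\lambda-3m .
\]
Take $H$ and $V$ from Lemma~\ref{lem:window}. By Eq.~\eqref{eq:F2},
$F\le(1+C\eps^3)\one_S+e^I$ throughout $I$, where
\[
e^I_i=H_i^++\hat\zeta_i\quad(i\in S),\qquad
e^I_i=H_i\one_V(i)+(\hat\zeta_i-m)^+\quad(i\notin S).
\]
Lemma~\ref{lem:window} and Eq.~\eqref{eq:zeta} give
\[
\|e^I\|\le C\eps^4\sqrt s,\qquad
|e^I_{S^c}|_1\le\sqrt\ell\,\|H_V\|+\|\hat\zeta\|^2/m\le C\eps^8s .
\]

Fix $t\le t_*$, and cover $[0,t)$ by the nonempty windows
$I_k=[t-(k+1)\eps,\,t-k\eps)\cap[0,\infty)$, $k\ge0$. If neuron $i$ last fired at $t'\le t$, then
$x_i(t)=e^{-(t-t')}F_i(t'^-)$. This left limit is taken within a window $I_k$ with
$t-t'\ge k\eps$. If the neuron has not fired, then $x_i(t)\le y_0\one_S(i)$. In both cases,
\[
x(t)\le(1+C\eps^3)\one_S+\sum_ke^{-k\eps}e^{I_k}.
\]
Since $\sum_ke^{-k\eps}\le2/\eps$, the two bounds on $x$ in Eq.~\eqref{eq:env} hold for all
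$t\le t_*$.

\emph{Step 4: the balance closes the estimate.} By convexity, the same two bounds hold for
$y=y(t_*)$. In particular, $|(y-\one_S)^+|_1\le C\eps^3s$. By Step 2 we have $\bar y\ge1$, so the
total deficit of activity is at most the total excess:
\[
\|(\one_S-y)^+\|^2\le|(\one_S-y)^+|_1\le|(y-\one_S)^+|_1\le C\eps^3s .
\]
For small $\eps$ we obtain $\|y-\one_S\|^2\le C\eps^3s<\eps^2s$ and
$|y_{S^c}|_1\le C\eps^7s<\eps^6s$. These inequalities are strict, and so is $u(t_*)<u_1$. If
$t_*<T$, they persist beyond $t_*$ by right-continuity, which contradicts the definition of
$t_*$. Hence $t_*=T$.
\end{proof}

None of the constants depends on $T$ or $\tau_s$. Propositions \ref{prop:count} and
\ref{prop:trap}, with $\eps$ small compared with $\delta$, prove Theorem~\ref{thm:main}(a).

\subsection{Upper bound on the number of states}

We now prove Theorem~\ref{thm:main}(b), for either sign of $\Sigma$. Fix a new margin
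$m<\lambda/8$. We show that, for small $\delta$, every set that locks a trajectory satisfies
\begin{equation}\label{eq:necessary}
W(S)\ge(1+\lambda-8m)\,s .
\end{equation}

\subsubsection{Three properties shared by all sets}

There is $\delta_1>0$, depending only on $\lambda$ and $m$, such that for large $g$ the following
properties hold with probability tending to one.
\begin{itemize}
\item[(U1)] If $|U|\le s$, $z\in[-3\Gamma,3\Gamma]^N$ and $\|z\|^2+|z|_1\le\delta_1s$, then
$|\one_U^\top Gz|\le ms$. The same holds for $G^\top$.
\item[(U2)] If $|S|=s$, every rising path satisfies
$\|(G^\star z)_S\|\le2C_0\lambda(\|\hat z\|+|\hat z_{S^c}|_1/\sqrt s)$.
\item[(U3)] If $|S|=s$, at least $s$ neurons outside $S$ have $(G\one_S)_i\ge\lambda-m$.
\end{itemize}

For (U1), take an integer vector $k\in[-4\Gamma,4\Gamma]^N$ and put $\vartheta=6L/m$.
Equation~\eqref{eq:M2}, with $\beta=24\lambda^2/m$, gives
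$\Ex\exp(\vartheta\one_U^\top Gk)\le\exp(C_2L\|k\|^2)$, where $C_2$ depends only on $\lambda$ and
$m$. Therefore
\[
\Pb\big(\one_U^\top Gk>ms/2+(C_2+2)m\|k\|^2/6\big)\le e^{-3sL-2L\|k\|^2}.
\]
The sum over $k$ and $U$ is at most $e^{-3sL}(1+3\phi^2)^N(eN/s)^s$, which tends to zero. Random
rounding, as for (G3), gives $\one_U^\top Gz\le ms/2+C(\|z\|^2+|z|_1)$. We apply this to $\pm z$,
and note that $G^\top$ has the same law as $G$.

For (U2), apply Lemma~\ref{lem:max} with $\tau=5sL$ to all sets of size $3s$, of which there are at
most $e^{4sL}$. Then use Eq.~\eqref{eq:shell} with $\ell=s$.

For (U3), fix $S$. The variables $(G\one_S)_i$, $i\notin S$, are independent and identically
distributed. Since $ps\to\infty$, their law tends to a centered Gaussian of variance
$\lambda^2/(2L)$. The probability of exceeding $\lambda-m$ therefore tends to a number that is at
least $\phi^{(1-m/\lambda)^2}/(C\sqrt L)$. For large $g$ this is more than $100L\phi$. The number
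of such neurons is then binomial, with mean at least $40sL$. By the Chernoff bound, it is less than
$s$ with probability at most $e^{-5sL}$. A union bound over $S$ gives (U3).

\subsubsection{Locking requires a deficit of connections}

Assume (U1)--(U3), and let a trajectory be $\delta$-locked on $S$. Since $\xi(t)\to0$,
Eq.~\eqref{eq:rule} gives $y\in[0,3\Gamma]^N$ at all late times. By Eqs.~\eqref{eq:lock} and
\eqref{eq:scales}, at all late times we also have
\[
|Jp\,y_i+\xi_i/R|+1/R\le m,\qquad |y_{S^c}|_1\le2\delta s,\qquad |y-\one_S|_1\le3\delta s .
\]
Average the first relation in Eq.~\eqref{eq:rule} over $s$ neurons given by (U3), and apply (U1) to
$y-\one_S$. This yields $\delta\ge u+\lambda-3m$. For $\delta\le m$ we obtain
\begin{equation}\label{eq:ulow}
u\le-\lambda+4m\qquad\text{at all late times.}
\end{equation}

The long-time average of $\bar x-\bar y$ vanishes, and $\bar y\ge1-\delta$. Hence the long-time
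average of $|x-\one_S|_1=2|(x-\one_S)^+|_1+s(1-\bar x)$ has upper limit at most $3\delta s$. Put
$\Delta=\sqrt\delta$. There are arbitrarily late times $t$ with
\[
|x(t)-\one_S|_1+|x(t+\Delta)-\one_S|_1\le7\delta s .
\]
A neuron of $S$ that does not fire in $(t,t+\Delta]$ contributes at least
$1-e^{-\Delta}\ge\Delta/2$ to this sum. So the set $S'\subset S$ of neurons that do fire satisfies
$|S\setminus S'|\le14\sqrt\delta\,s$.

Let $t_i$ be the last spike of $i\in S'$ in this interval. Equations \eqref{eq:rule} and
\eqref{eq:ulow} give $(Gy(t_i^-))_i\ge x_i(t+\Delta)+\lambda-5m>0$. Consider the rising path
$z(t')=e^{t'-t}y(t')-y(t)$ on $[t,t+\Delta]$. Then
\[
x_i(t+\Delta)+\lambda-5m\le(Gy(t))_i+(G^\star z)_i\qquad(i\in S').
\]
We have $\|\hat z\|\le C\sqrt{\delta s}$ and $|\hat z_{S^c}|_1\le C\delta s$. Summing over $S'$ and
using (U2), we find
\[
(1+\lambda-5m-C\sqrt\delta)\,s\le\one_{S'}^\top Gy(t)
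=W(S)+\one_{S'}^\top G\,(y(t)-\one_S)-\one_{S\setminus S'}^\top G\one_S .
\]
By (U1), the right side is at most $W(S)+2ms$. This proves Eq.~\eqref{eq:necessary} for small
$\delta$.

Finally, use Eq.~\eqref{eq:tilt} with $\kappa=1+\lambda-8m$ and the corresponding value of $a$. A
given set satisfies Eq.~\eqref{eq:necessary} with probability at most
$\mathcal Me^{-\theta\kappa s}=e^{-asL+o(N)}$. The expected number of such sets is at most
$\exp[(1-a)sL+s+o(N)]$. We choose $m$ so that $1-a\le\Sigma+\gamma/2$, and $g$ so that
$L>4/\gamma$. Markov's inequality then proves Theorem~\ref{thm:main}(b). \qed

\subsection{Distance between replicas}

We now prove Corollary~\ref{cor:D}. Fix $\lambda>\lambda_c$, $\gamma=\Sigma/2$ and
$\eps<\delta\le\sqrt\Sigma/20$. For a given $S$, the number of sets $S'$ of size $s$ with
$|S'\setminus S|\le\Sigma s/4$ is at most
\[
2^s\,(4eN/\Sigma s)^{\Sigma s/4}\le e^{\Sigma sL/3}.
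\]
A greedy choice among the good sets therefore gives at least $e^{\Sigma sL/6}$ sets with
$\|\one_S-\one_{S'}\|^2\ge\Sigma s/2$ for all distinct $S,S'$. The interiors of their boxes
\eqref{eq:box}, restricted to $v_i<1$, are the required open sets.

For $T\ge4(1+\tau_s)/\delta$, Eqs.~\eqref{eq:count} and \eqref{eq:env} give
$\|n(T)/(RT)-\one_S\|\le2\delta\sqrt s$. Replicas started in different boxes thus satisfy
\[
D^{\alpha\beta}(T)\ge\frac{R^2s}{N}\Big(\sqrt{\Sigma/2}-4\delta\Big)^2
\ge\frac{\Sigma h^2L}{4\lambda^2}.
\]
Since $L\ge\ln g$ for large $g$, this is Eq.~\eqref{eq:Dbound}.

For white noise, let $\hat b_{i,k}=\sup_{k\le t\le k+2}|b_i(t)|$ for integers $k\ge0$. These
suprema of Ornstein--Uhlenbeck processes have Gaussian tails, uniformly in $k$. So
$\Ex\exp(c_2\hat b_{i,k}^2)\le2$ for some $c_2>0$ that depends only on the noise intensity. Choose
$B\ge1$ with $c_2B^2\ge2$. By independence of the neurons and Markov's inequality,
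Eq.~\eqref{eq:adm} fails somewhere in $[0,T]$ with probability at most
\[
(T+1)\big(e^{-N}+2Ne^{-c_2h^2K}\big).
\]
If $K/\ln N\to\infty$ and $c$ is small, this tends to zero for $T=e^{cK}$.
Proposition~\ref{prop:trap} then applies to both replicas up to that time. \qed

\begin{thebibliography}{99}
\bibitem{murray} J.~D. Murray \emph{et al.}, Nat. Neurosci. \textbf{17}, 1661 (2014).
\bibitem{vvs} C.~van Vreeswijk and H.~Sompolinsky, Science \textbf{274}, 1724 (1996).
\bibitem{song} S.~Song, P.~J. Sj\"ostr\"om, M.~Reigl, S.~Nelson, and D.~B. Chklovskii,
PLoS Biol. \textbf{3}, e68 (2005).
\bibitem{campagnola} L.~Campagnola \emph{et al.}, Science \textbf{375}, eabj5861 (2022).
\bibitem{marti} D.~Mart\'{\i}, N.~Brunel, and S.~Ostojic, Phys. Rev. E \textbf{97}, 062314 (2018).
\bibitem{rao} S.~Rao, D.~Hansel, and C.~van Vreeswijk, Sci. Rep. \textbf{9}, 3334 (2019).
\bibitem{tmt} F.~Tixidre, G.~Mongillo, and A.~Torcini, \emph{Is the cortical dynamics ergodic?
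A numerical study in partially symmetric networks of spiking neurons}, arXiv:2508.04354.
\bibitem{bm} K.~Berlemont and G.~Mongillo, \emph{Glassy phase in dynamically-balanced neuronal
networks}, bioRxiv (2022).
\bibitem{bfk} G.~Ben Arous, Y.~V. Fyodorov, and B.~A. Khoruzhenko, \emph{Counting equilibria of
large complex systems by instability index}, arXiv:2008.00690.
\bibitem{llr} B.~Lacroix-A-Chez-Toine, P.~Le Doussal, and V.~Ros, \emph{Typical number and
stability of equilibria in large non-reciprocal complex systems}, arXiv:2611.08324.
\bibitem{ros} V.~Ros, F.~Roy, G.~Biroli, and G.~Bunin, \emph{Quenched complexity of equilibria for
asymmetric generalized Lotka--Volterra equations}, arXiv:2304.05284.
\bibitem{ttk} S.~Takeuchi, T.~Takahashi, and Y.~Kabashima, \emph{Counting fixed points in
partially symmetric randomly coupled dynamics: a replica approach}, arXiv:2612.36818.
\bibitem{dgz} Y.~Dandi, D.~Gamarnik, and L.~Zdeborov\'a, \emph{Maximally-stable local optima in
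random graphs and spin glasses: phase transitions and universality}, arXiv:2305.03591.
\bibitem{mss} D.~Minzer, A.~Sah, and M.~Sawhney, \emph{On perfectly friendly bisections of random
graphs}, Ann. Probab. \textbf{52} (2024).
\bibitem{sellke} M.~Sellke, \emph{Exponentially slow mixing of the low temperature SK model},
arXiv:2511.22621.
\bibitem{gjs} D.~Gamarnik, A.~Jagannath, and S.~Sen, \emph{The overlap gap property in principal
submatrix recovery}, arXiv:1908.09959.
\bibitem{bdm} D.~G.~T. Barrett, S.~Den\`eve, and C.~K. Machens, \emph{Firing rate predictions in
optimal balanced networks}, Adv. Neural Inf. Process. Syst. \textbf{26} (2013).
\bibitem{ccl} C.-N. Chou, K.-M. Chung, and C.-J. Lu, \emph{On the algorithmic power of spiking
neural networks}, arXiv:1803.10375.
\bibitem{jmt} S.~Jahnke, R.-M. Memmesheimer, and M.~Timme, Phys. Rev. Lett. \textbf{100}, 048102
(2008).
\bibitem{mw} M.~Monteforte and F.~Wolf, Phys. Rev. X \textbf{2}, 041007 (2012).
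\bibitem{ck} M.~Christ and A.~Kiselev, J. Funct. Anal. \textbf{179}, 409 (2001).
\bibitem{crt} E.~J. Cand\`es, J.~K. Romberg, and T.~Tao, Commun. Pure Appl. Math. \textbf{59},
1207 (2006).
\bibitem{frieze} A.~M. Frieze, Discrete Math. \textbf{81}, 171 (1990).
\bibitem{aco} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase
transitions}, in Proc. 49th IEEE FOCS (2008), p.~793.
\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities using the
entropy method}, Ann. Probab. \textbf{31}, 1583 (2003).
\end{thebibliography}

\end{document}
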